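\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
   \newtheorem{theorem}{Theorem}[section]
   \newtheorem{proposition}[theorem]{Proposition}
   \newtheorem{lemma}[theorem]{Lemma}
   \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
   \newtheorem{definition}{Definition}[section]
   \newtheorem{example}{Example}[section]
\theoremstyle{remark}
   \newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cost}{cost}

\begin{document}
\title{Log-Concavity Fails Arbitrarily for Reflexive Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reflexive polytope with the integer decomposition property has a unimodal $h^\ast$-polynomial.
Brenti's conjecture that this polynomial is log-concave was recently disproved by Ferroni, using polytopes that are not simplices.
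We show that the conjecture fails, in every possible way, for the simplices of Gorenstein weighted projective spaces.
Given positive reals $a_1,\ldots,a_m$, we construct such a simplex with a regular unimodular triangulation for which $h_k^\ast$ equals $CY^ka_k$, for $k=1,\ldots,m$ and some $C,Y>0$, up to an arbitrarily small relative error.
Hence the ratios $h^\ast_{k-1}h^\ast_{k+1}/(h^\ast_k)^2$ with $k\geq2$ can approximate any finite list of positive numbers.
We also construct reflexive simplices with flag regular unimodular triangulations whose $h^\ast$-polynomials and Ehrhart functions both follow any prescribed initial pattern of failures of log-concavity.
The simplices arise from a branching version of mixed radix numeral systems.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec: introduction}
A weighted projective space $\mathbb{P}(q_0,\ldots,q_d)$ is the toric variety defined by the face fan of a simplex
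$$
\conv(v_0,\ldots,v_d)\subset\R^d,
\qquad
q_0v_0+\cdots+q_dv_d=0,
$$
whose vertices are primitive vectors that generate $\Z^d$.
The space is Gorenstein exactly when the simplex is \emph{reflexive}, meaning that every facet has lattice distance one from the origin \cite{C02}.
These simplices, and especially the simplices $\Delta_{(1,q)}$ for which $q_0=1$, are a standard testing ground for conjectures in Ehrhart theory \cite{BD16,BDHLS21,BDS18,P08,S19}.

For a $d$-dimensional lattice polytope $P$, let $i(P;k)$ be the number of lattice points in $kP$.
The \emph{$h^\ast$-polynomial} of $P$ is
$$
h^\ast(P;z)=h_0^\ast+h_1^\ast z+\cdots+h_d^\ast z^d:=(1-z)^{d+1}\sum_{k\geq0}i(P;k)z^k.
$$
It is \emph{unimodal} if its coefficients weakly increase and then weakly decrease, and \emph{log-concave} if $(h_k^\ast)^2\geq h_{k-1}^\ast h_{k+1}^\ast$ for all $k\geq1$.
The polytope has the \emph{integer decomposition property} (IDP) if every lattice point of $kP$ is a sum of $k$ lattice points of $P$, for all $k\geq1$.
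This holds whenever $P$ has a unimodular triangulation.

Conjectures of Stanley \cite{S89} and Brenti \cite[Conjecture 5.2]{B94} on graded domains predict that the IDP forces $h^\ast(P;z)$ to be log-concave, at least when $P$ is Gorenstein.
Some hypothesis of this kind is needed, since Payne \cite{P08} found reflexive simplices with non-unimodal $h^\ast$-polynomials.
In the other direction, Solus \cite{S19} attached simplices $\Delta_{(1,q)}$ to the factoradic and base-$r$ numeral systems and showed that their $h^\ast$-polynomials are real-rooted, and so log-concave.
Adiprasito, Papadakis, Petrotou and Steinmeyer \cite{APP25,APPS22} proved unimodality for all Gorenstein IDP polytopes.
Hofscheier, Kurylenko and Nill \cite{HKN25} then found IDP polytopes for which log-concavity fails.
Most recently, Ferroni \cite{F26} found IDP polytopes for which unimodality fails, a Gorenstein IDP polytope with $(h_2^\ast)^2<h_1^\ast h_3^\ast$, and counterexamples to the conjecture \cite[Conjecture 1.2]{FH24} that the sequence $i(P;k)$ is log-concave for IDP polytopes.
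His polytopes are Cayley sums of boxes, and they are not simplices.
What remains true for simplices has since been taken up by Liu and Zhang \cite{LZ26}, who proved unimodality for IDP simplices of prime normalized volume.

Here we settle the log-concavity question for simplices.
Our main result, Theorem~\ref{thm: main}, says that for \emph{any} positive reals $a_1,\ldots,a_m$ and any $\varepsilon>0$, there is a Gorenstein weighted projective space whose simplex has a regular unimodular triangulation and satisfies
$$
1-\varepsilon<\frac{h_k^\ast}{CY^ka_k}<1+\varepsilon
\qquad\mbox{for }k=1,\ldots,m,
$$
for some $C,Y>0$.
Log-concavity is insensitive to $C$ and $Y$, so it can fail at any finite set of indices $k\geq2$ and by any margins.
More generally, no nontrivial polynomial inequality among $h_1^\ast,\ldots,h_m^\ast$ that is homogeneous in both $C$ and $Y$ holds for this class.
Theorem~\ref{thm: flag} is a companion result for reflexive simplices with \emph{flag} regular unimodular triangulations, and it treats the sequence $i(P;k)$ at the same time.
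We do not settle unimodality for IDP simplices, and the spaces we construct have no weight equal to $1$.

From \cite{F26} we take the idea of weighting the lattice points of a small polytope by a product, so that one point which feeds every factor competes with several points which each feed only some factors.
The new steps are to produce such weights without leaving the class of Gorenstein weighted projective spaces, and to arrange the competition so that each of the first $m$ coefficients can be tuned separately.

The paper is organized as follows.
Section~\ref{sec: coordinates} fixes notation and gives an explicit IDP simplex of dimension $11$ whose $h^\ast$-polynomial is not log-concave.
Section~\ref{sec: trees} attaches reflexive simplices to rooted trees and shows how to weight their lattice points by a monomial.
Section~\ref{sec: prescribing} chooses the tree and proves the two theorems, and Section~\ref{sec: concluding} records what remains open.

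\section{Simplices in Barycentric Coordinates}
\label{sec: coordinates}
Let $I$ be a finite set, and write $|x|:=\sum_{i\in I}x_i$ for $x\in\R^I$.
A \emph{simplex lattice} is a lattice $L$ with $\Z^I\subseteq L\subset\R^I$ and $|x|\in\Z$ for all $x\in L$.
We regard
$$
\Delta(L):=\conv(e_i:i\in I)
$$
as a lattice simplex with respect to the affine lattice $\{x\in L:|x|=1\}$.
Setting $S(L):=L\cap\R_{\geq0}^I$, we have
\begin{equation}
\label{eqn: hstar}
h^\ast(\Delta(L);z)=(1-z)^{|I|}\sum_{x\in S(L)}z^{|x|}.
\end{equation}

\begin{definition}
\label{def: type}
Let $n=(n_i)_{i\in I}$ be positive integers with $\sum_i1/n_i=1$.
Put $g:=(1/n_i)_{i\in I}$ and $N:=\lcm(n_i:i\in I)$.
A simplex lattice $L$ has \emph{type $n$} if
\begin{enumerate}
\item $g\in L$, and
\item $n_ix_i\in\Z$ for all $x\in L$ and $i\in I$.
\end{enumerate}
It is \emph{reduced} if, in addition, $L=\Z^I+\Z g$.
\end{definition}

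Suppose that $L$ has type $n$.
The functional $n_ix_i$ is integral on $L$, vanishes on a facet of $\Delta(L)$, and equals $1$ at $g$.
So $\Delta(L)$ is reflexive when $g$ is taken as the origin.
If $L$ is reduced, then the vectors $v_i:=e_i-g$ generate $\{x\in L:|x|=0\}$ and satisfy $\sum_i(N/n_i)v_i=0$.
In this case $\Delta(L)$ is the simplex of the Gorenstein weighted projective space with weights $N/n_i$, and $[L:\Z^I]=N$.
It is a simplex $\Delta_{(1,q)}$ when some $n_i$ equals $N$.

A lattice triangulation of $\Delta(L)$ is \emph{unimodular} if the vertices of each maximal cell form a basis of $L$, and \emph{flag} if every set of pairwise adjacent vertices spans a cell.
It is \emph{regular} if there are linear forms $\varphi_\sigma$, one for each maximal cell $\sigma$, such that a point $x\in\R_{\geq0}^I$ satisfies $\varphi_\sigma(x)=\max_\tau\varphi_\tau(x)$ exactly when it lies in the cone over $\sigma$.
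We will use the following result.

\begin{theorem}
\cite[Theorem 2.8]{HPPS21}
\label{thm: chimney}
Let $P$ be a lattice polytope and let $u$ be an integral affine function that is nonnegative on $P$.
If $P$ has a regular unimodular triangulation, then so does the chimney
$
\{(x,\zeta):x\in P,\ 0\leq\zeta\leq u(x)\}.
$
If the triangulation of $P$ is flag, then that of the chimney can be chosen flag.
\end{theorem}

\begin{example}[A non-log-concave IDP simplex of dimension $11$]
\label{ex: eleven}
Let $L$ be the reduced lattice of type $(9,\ldots,9)\in\Z^9$, so that $\Delta(L)$ is the simplex of $\mathbb{P}^8$.
Coning the boundary from $g$ gives a regular unimodular triangulation.
For an integer $K\geq1$, let
$$
\Delta:=\{(x,\zeta)\in\Delta(L)\times\R^3:0\leq\zeta_i\leq9Kx_i\mbox{ for }i=1,2,3\}.
$$
Each of the three chimneys replaces one vertex by two.
Thus $\Delta$ is a simplex of dimension $11$, and it has a regular unimodular triangulation by Theorem~\ref{thm: chimney}.
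Every point of $S(L)$ is uniquely $jg+a$ with $0\leq j\leq8$ and $a\in\Z_{\geq0}^9$.
Over this point there are $K(j+9a_i)+1$ choices for $\zeta_i$.
Summing over $a$ gives
$$
h^\ast(\Delta;z)=\sum_{j=0}^8z^j\big((Kj+1)+(K(9-j)-1)z\big)^3,
$$
and so
$$
h_1^\ast=K^3+3K^2+30K-2,\quad
h_2^\ast=32K^3+300K^2-30K+1,\quad
h_3^\ast=1032K^3.
$$
For $K\geq3000$ we get $(h_2^\ast)^2<(32.1)^2K^6<1032K^6<h_1^\ast h_3^\ast$.
The fiber sizes used here have the same form as those for the matrices $A_{\alpha,\beta}$ of \cite{F26}.
The simplex $\Delta$ is not reflexive.
\end{example}

\section{Simplices for Rooted Trees}
\label{sec: trees}
In this section we lift the two identities
$$
\frac1n=\frac1{pn}+\cdots+\frac1{pn}
\qquad\mbox{and}\qquad
\frac1n=\frac1{n+1}+\frac1{n(n+1)}
$$
to operations on simplex lattices.
The first builds simplices whose lattice points are described by a tree.
The second weights those points by a monomial.

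\subsection{Subdivisions and trees}
\label{subsec: subdivisions}
Let $L\subset\R^I$ have type $n$, let $i\in I$, and let $J$ be a set of $p\geq2$ new indices.
Put $I':=(I\setminus\{i\})\cup J$.
Let $\iota:\R^I\to\R^{I'}$ be the linear map that fixes $e_l$ for $l\neq i$ and sends $e_i$ to $\frac1p\sum_{j\in J}e_j$.
The \emph{$p$-subdivision of $L$ at $i$} is
$$
L':=\iota(L)+\Z^{I'}.
$$
This is an instance of the affine free sums used by Braun and Davis \cite{BD16}.

\begin{lemma}
\label{lem: subdivision}
The lattice $L'$ is a simplex lattice whose type is obtained from $n$ by replacing $n_i$ with $p$ copies of $pn_i$.
Moreover:
\begin{enumerate}
\item $S(L')=\iota(S(L))+\Z_{\geq0}^J$.
\item If $L$ is reduced and $\gcd(p,N/n_i)=1$, then $L'$ is reduced and $N'=pN$.
\item If $\Delta(L)$ has a regular unimodular triangulation, then so does $\Delta(L')$.
When $p=2$, flagness is preserved as well.
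\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $\iota$ preserves coordinate sums and $\iota(g)=g'$.
For $j\in J$, let $\pi_j:\R^{I'}\to\R^I$ keep the coordinates outside $J$ and have $i^{th}$ coordinate $px_j$.
Then $\pi_j\iota$ is the identity and $\pi_j(\Z^{I'})\subseteq\Z^I$, so $\pi_j(L')=L$.
Also,
\begin{equation}
\label{eqn: decomposition}
x=\iota(\pi_jx)+\sum_{l\in J\setminus\{j\}}(x_l-x_j)e_l.
\end{equation}
For $x\in L'$ the differences $x_l-x_j$ are integers, and hence $L'=\iota(L)\oplus\Z^{J\setminus\{j\}}$.
Choosing $j$ with $x_j$ minimal in (\ref{eqn: decomposition}) proves (1).

For (2), we have $N'=\lcm(N,pn_i)=pN$.
Modulo $\Z^{I'}$, the vector $Ng'$ equals $(N/n_i)\iota(e_i)$, and $\iota(e_i)$ has order $p$.
So $\iota(e_i)\in\Z^{I'}+\Z g'$.
Since $L'$ is generated by $\Z^{I'}$, $\iota(e_i)$ and $g'$, it is reduced.

For (3), let the forms $\varphi_\sigma$ certify regularity.
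After subtracting the same large multiple of $x_i$ from all of them, each is strictly decreasing in $x_i$.
Then $\varphi_\sigma\circ\pi_j$ is maximal among all such compositions at $x\in\R_{\geq0}^{I'}$ exactly when $x_j=\min_{l\in J}x_l$ and $\pi_jx$ lies in the cone over $\sigma$.
By (\ref{eqn: decomposition}), this says that $x$ lies in the cone spanned by $\iota(\sigma)$ and the $e_l$ with $l\in J\setminus\{j\}$.
These cones therefore define a regular triangulation, and the direct sum decomposition of $L'$ shows that it is unimodular.
As an abstract complex it is the join of the given triangulation with the boundary of the simplex on $J$.
For $p=2$ that boundary is flag, and joins of flag complexes are flag.
\end{proof}

From now on, a \emph{tree} is a finite rooted tree $\T$ in which every internal node has at least two children.
The number of children of an internal node is its \emph{radix}.
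Let $I$ be the set of leaves.
To each node $v$ we assign a vector $g_v\in\R^I$, which is $e_v$ if $v$ is a leaf and is the average of the vectors of the children of $v$ otherwise.
Let $L(\T)$ be the lattice generated by all the $g_v$.
We call $\T$ \emph{coprime} if any two internal nodes, neither of which is an ancestor of the other, have coprime radices.

\begin{proposition}
\label{prop: trees}
The lattice $L(\T)$ has type $n$, where $n_i$ is the product of the radices of the nodes above the leaf $i$.
The monoid $S(L(\T))$ is generated by the vectors $g_v$.
The simplex $\Delta(L(\T))$ has a regular unimodular triangulation, which can be chosen flag if all radices are $2$.
If $\T$ is coprime, then $L(\T)$ is reduced and $N$ is the product of all radices.
\end{proposition}

\begin{proof}
All claims hold for the tree with one node.
Giving $p$ children to a leaf $i$ performs the $p$-subdivision at $i$, so we apply Lemma~\ref{lem: subdivision} inductively.
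In the coprime case, $N/n_i$ is the product of the radices of the existing internal nodes that are not ancestors of $i$, and this is coprime to $p$.
\end{proof}

\begin{example}[Mixed radix systems]
\label{ex: mixed radix}
Suppose that the internal nodes of $\T$ form a chain.
Then $\T$ is coprime, and a deepest leaf has $n_i=N$.
So we obtain a simplex $\Delta_{(1,q)}$ whose weights are, with repetitions, the place values of a mixed radix numeral system.
For a chain of $d$ nodes of radix $2$ we get $q=(1,2,\ldots,2^{d-1})$.
This is the binary simplex of \cite{S19}, whose $h^\ast$-polynomial is $(1+z)^d$.
\end{example}

\subsection{Sylvester tails}
\label{subsec: tails}
Again let $L\subset\R^I$ have type $n$ and let $i\in I$.
Put $I':=I\cup\{i'\}$, and let $\rho:\R^{I'}\to\R^I$ be the map that adds coordinate $i'$ to coordinate $i$.
The \emph{split of $L$ at $i$} is
$$
L':=\{x\in\R^{I'}:\rho(x)\in L\mbox{ and }(n_i+1)x_{i'}\in\Z\}.
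$$
The triangulation in the next lemma, a chimney followed by one more vertex, is of the kind used for Sylvester simplices in \cite{CCJP26}; see also \cite{Si25}.

\begin{lemma}
\label{lem: split}
The lattice $L'$ is a simplex lattice of type $n'$, where $n'_{i'}=n_i+1$, $n'_i=n_i(n_i+1)$, and $n'_l=n_l$ otherwise.
Moreover:
\begin{enumerate}
\item If $L$ is reduced and $\gcd(n_i+1,N)=1$, then $L'$ is reduced and $N'=(n_i+1)N$.
\item If $\Delta(L)$ has a regular unimodular triangulation, then so does $\Delta(L')$.
Flagness is preserved as well.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $\rho(g')=g$ and $x_i=\rho(x)_i-x_{i'}$.
The map $x\mapsto(\rho(x),(n_i+1)x_{i'})$ is an isomorphism $L'\to L\times\Z$ that carries $\Z^{I'}$ onto $\Z^I\times(n_i+1)\Z$.
Under the hypotheses of (1), the group $L'/\Z^{I'}$ thus has order $(n_i+1)N$.
The order of $g'$ in this group is $N'=\lcm(N,n_i+1)=(n_i+1)N$, which proves (1).

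The same isomorphism identifies $\Delta(L')$ with
$$
\{(y,\zeta):y\in\Delta(L),\ 0\leq\zeta\leq(n_i+1)y_i\}.
$$
Let $Q$ be the part of this simplex where $\zeta\leq n_iy_i$.
Since $n_iy_i$ is integral on $L$, Theorem~\ref{thm: chimney} gives a regular unimodular triangulation of $Q$.
The whole simplex is the convex hull of $Q$ and $w:=(e_i,n_i+1)$.
The only facet inequality of $Q$ that $w$ violates is $\zeta\leq n_iy_i$, and $w$ has lattice distance one from the corresponding facet $F$.
Coning from $w$ over the cells in $F$ therefore gives a unimodular triangulation.
It is regular, as one sees by lifting $w$ sufficiently high.
Suppose that the triangulation of $Q$ is flag.
A set of pairwise adjacent vertices containing $w$ then consists of $w$ and the vertices of a cell in $F$, so it spans a cell.
\end{proof}

Let $D\in\Z_{\geq0}^I$, and let $L^D$ be obtained by splitting $D_i$ times at each $i\in I$.
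We call $i$ \emph{marked} if $D_i>0$, and we call the new coordinates created at $i$ its \emph{tail}.
Write $x^D:=\prod_{i\text{ marked}}x_i^{D_i}$.
Let $T^j$ denote the $j^{th}$ iterate of $T(y):=y(y+1)$.
The entries of the type of $L^D$ along the tail at $i$ are
$$
K_{i,j}:=T^j(n_i)+1,\qquad 0\leq j<D_i,
$$
and the entry at $i$ itself becomes $T^{D_i}(n_i)$.
In particular, $\sum_j1/K_{i,j}<1/n_i$.
Composing the maps $\rho$ gives a map $S(L^D)\to S(L)$ that preserves coordinate sums.

\begin{lemma}
\label{lem: weights}
Let $E(x)$ be the number of points of $S(L^D)$ lying over $x\in S(L)$.
Then $E(x)$ depends only on the marked coordinates of $x$, and
$$
A\,x^D\leq E(x)\leq A\,(x+g)^D,
\qquad\mbox{where}\qquad
A:=\prod_{i\in I}\Big(\frac1{D_i!}\prod_{j<D_i}K_{i,j}\Big).
$$
\end{lemma}

\begin{proof}
A point over $x$ is determined by choosing, for each marked $i$, a vector $\zeta\in\Z_{\geq0}^{D_i}$ with $\sum_j\zeta_j/K_{i,j}\leq x_i$.
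For $t\geq0$, the real simplex $\Sigma(t):=\{\xi\in\R_{\geq0}^{D_i}:\sum_j\xi_j/K_{i,j}\leq t\}$ has volume $t^{D_i}\prod_jK_{i,j}/D_i!$.
The disjoint cubes $\zeta+[0,1)^{D_i}$ cover $\Sigma(x_i)$ and lie in $\Sigma(x_i+1/n_i)$.
Comparing volumes and multiplying over $i$ gives the bounds.
\end{proof}

The two bounds approach one another when the marked entries of the type grow.
We can make them grow by adding a new root, and the same step supplies the coprimality that Lemma~\ref{lem: split} requires.
For $M\geq2$, let $\T_M$ be the tree whose root has $M$ children, of which one is the root of $\T$ and the other $M-1$ are unmarked leaves.

\begin{proposition}
\label{prop: limit}
Let $\T$ be a coprime tree with leaf set $I$, and let $n$ be the type of $L:=L(\T)$.
Let $D\in\Z_{\geq0}^I$ be such that the numbers $n_i$, for $i$ marked, are distinct.
Put $\nu:=|I|+\sum_iD_i$ and $\Delta_M:=\Delta(L(\T_M)^D)$.
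\begin{enumerate}
\item For infinitely many $M$, the simplex $\Delta_M$ is that of a Gorenstein weighted projective space and has a regular unimodular triangulation.
\item There are constants $A_M>0$ such that, coefficient by coefficient,
$$
\lim_{M\to\infty}\frac{h^\ast(\Delta_M;z)}{A_M}=(1-z)^{\nu-1}\sum_{y\in S(L)}y^Dz^{|y|}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Reflexivity and the triangulation come from Proposition~\ref{prop: trees} and Lemma~\ref{lem: split}.
The tree $\T_M$ is coprime, so $L(\T_M)$ is reduced.
Its type has entry $Mn_i$ at $i\in I$ and least common multiple $MN$.
The entries along the tails are thus the values at $M$ of the polynomials
$$
K_{i,j}(t):=T^j(n_it)+1\in\Z[t],\qquad 0\leq j<D_i.
$$
We claim that no two of these have a common complex root.
If $j<j'$, then $K_{i,j}$ divides $K_{i,j'}-1$.
Suppose instead that $K_{i,j}$ and $K_{l,j'}$ have a common root $\mu$, with $i\neq l$.
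Then $n_i\mu$ and $n_l\mu$ are roots of monic integer polynomials with constant term $1$, so they are algebraic units.
Their quotient $n_i/n_l$ is a positive rational unit.
This forces $n_i=n_l$, contrary to hypothesis.

The product $R$ of the pairwise resultants of the $K_{i,j}$ is therefore a nonzero integer.
Let $M\geq2$ be a multiple of $NR$.
Each $K_{i,j}(M)$ is congruent to $1$ modulo $M$, so it is coprime to $MN$.
A prime dividing two of these values would divide $R$ and hence $M$, which is impossible.
So Lemma~\ref{lem: split}(1) applies to every split, and $L(\T_M)^D$ is reduced.
This proves (1).

For (2), let $\hat g$ be the vector of the root of $\T_M$.
Then $M\hat g$ is the sum of $g$ and the unit vectors of the $M-1$ new leaves.
By Proposition~\ref{prop: trees}, every point of $S(L(\T_M))$ can thus be written as
$$
j\hat g+a+y,\qquad 0\leq j<M,\quad a\in\Z_{\geq0}^{M-1},\quad y\in S(L).
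$$
This expression is unique, since the coordinates at the new leaves determine $j$ and $a$.
The number $E(j\hat g+a+y)$ does not depend on $a$, and $\Delta_M$ has $M-1+\nu$ vertices.
Summing over $a$ in (\ref{eqn: hstar}) gives
$$
h^\ast(\Delta_M;z)=(1-z)^\nu\sum_{j=0}^{M-1}\sum_{y\in S(L)}E(j\hat g+y)\,z^{j+|y|}.
$$
Let $A_M$ be the constant of Lemma~\ref{lem: weights} for $L(\T_M)$.
Since $\hat g_i=1/(Mn_i)$ for $i\in I$, that lemma gives $E(j\hat g+y)/A_M\to y^D$ for fixed $j$ and $y$.
Once $M>k$, the coefficient of $z^k$ involves a finite set of pairs $(j,y)$ that does not depend on $M$.
So we may pass to the limit, and the sum over $j$ contributes the factor $1/(1-z)$.
\end{proof}

\section{Prescribing the Coefficients}
\label{sec: prescribing}
By Proposition~\ref{prop: trees}, a point $y\in S(L(\T))$ with $|y|=k$ comes from a choice of $k$ nodes.
The size of $y^D$ is governed by how far each marked leaf lies below the nearest chosen node.
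Maximizing $y^D$ is therefore a $k$-median problem on a rooted tree.
In Subsection~\ref{subsec: cost} we solve this problem for one metric tree.
We then model that tree with prime radices in Subsection~\ref{subsec: wps}, and with radix $2$ in Subsection~\ref{subsec: flag}.

\subsection{A cost statistic}
\label{subsec: cost}
Fix integers $m\geq2$ and $B\geq0$.
Choose integers $W$, $\Lambda$ and $\lambda_1,\ldots,\lambda_m$ with
\begin{equation}
\label{eqn: parameters}
W>2m(B+m),\qquad\Lambda>mW,\qquad\Lambda\leq\lambda_i\leq\Lambda+B.
\end{equation}
For $1\leq k\leq m$, put
$$
c(k):=2\sum_{i=k}^m(\lambda_i+i-k)+W(m-k+1).
$$
For $k<m$ we then have
\begin{equation}
\label{eqn: differences}
c(k)-c(k+1)=2\lambda_k+2(m-k)+W>0.
\end{equation}
Finally, let $\Theta$ be either an integer larger than $c(1)$ or $\infty$.

Let $\Gamma$ be the following metric tree, rooted at $s_0$.
Its \emph{spine} is a path $s_0,s_1,\ldots,s_{m+1}$, whose first edge has length $\Theta$ and whose other edges have length $1$.
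For $1\leq i\leq m$, a leaf $b_i$ is joined to $s_i$ by an edge of length $\lambda_i$.
We also write $b_{m+1}:=s_{m+1}$.
For a finite set $U$ of points of $\Gamma$, let $d_i(U)$ be the distance from $b_i$ to the nearest point of $U\cup\{s_0\}$ on the path from $b_i$ to $s_0$.
Define
$$
\cost(U):=2\sum_{i=1}^md_i(U)+Wd_{m+1}(U).
$$

\begin{lemma}
\label{lem: cost}
Let $1\leq k\leq m$.
Among the sets of at most $k$ points of $\Gamma$, the unique set of minimum cost is
$
U_k:=\{b_1,\ldots,b_{k-1},s_k\},
$
and its cost is $c(k)$.
\end{lemma}

\begin{proof}
The equality $\cost(U_k)=c(k)$ follows from the definitions.
By (\ref{eqn: parameters}),
\begin{equation}
\label{eqn: cost bound}
c(k)<2(m-k+1)\Lambda+W(m-k+2)<2(m-k+2)\Lambda.
\end{equation}
Let $U\neq U_k$ have at most $k$ points.
We may discard $s_0$ from $U$, since this does not change the cost and leaves fewer than $k$ points.

Suppose first that $U$ consists of vertices of $\Gamma$.
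If the path from some $b_i$ to $s_0$ misses $U$, then $\cost(U)\geq\Theta>c(k)$, so assume that this does not happen.
Considering $b_{m+1}$, we see that $U$ contains some $s_j$ with $1\leq j\leq m+1$.
If $U$ contains at most $k-2$ of $b_1,\ldots,b_m$, then $\cost(U)\geq2(m-k+2)\Lambda>c(k)$.
Otherwise $U$ consists of $s_j$ and exactly $k-1$ of these leaves.
Our assumption forces $b_1,\ldots,b_{j-1}\in U$.
Hence $j\leq k$, and $j\neq k$ because $U\neq U_k$.
It follows that $d_{m+1}(U)\geq m-k+2$, and so (\ref{eqn: cost bound}) gives
$$
\cost(U)\geq2(m-k+1)\Lambda+W(m-k+2)>c(k).
$$

For general $U$, move each point in the interior of an edge to the endpoint of that edge farther from the root.
No $d_i$ increases, so we are done unless the resulting set is $U_k$.
In that case each point of $U_k$ comes from exactly one point of $U$, and at least one point has moved.
A move to $b_i$ strictly decreased $d_i$, and a move to $s_k$ strictly decreased $d_{m+1}$.
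So again $\cost(U)>c(k)$.
\end{proof}

The optimal sets $U_k$ are not nested, because the chosen spine vertex advances at each step.
The large weight $W$ forces the leaves to be taken in the order $b_1,b_2,\ldots$, whatever the relative sizes of the $\lambda_i$.
By (\ref{eqn: differences}), each $\lambda_k$ then controls one difference of consecutive optimal costs.

\subsection{Weighted projective spaces}
\label{subsec: wps}
We can now prove our main result.

\begin{theorem}
\label{thm: main}
Let $a_1,\ldots,a_m$ and $\varepsilon$ be positive real numbers.
There is a Gorenstein weighted projective space whose simplex has a regular unimodular triangulation and satisfies, for some $C,Y>0$,
$$
\left|\frac{h_k^\ast}{CY^ka_k}-1\right|<\varepsilon
\qquad\mbox{for all }1\leq k\leq m.
$$
\end{theorem}

\begin{proof}
We may assume that $m\geq2$.
In Subsection~\ref{subsec: cost}, take $B:=m$, $\lambda_i:=\Lambda+i$ and $\Theta:=\infty$.
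Then (\ref{eqn: differences}) reads
$$
c(k)-c(k+1)=\kappa:=2\Lambda+2m+W.
$$
Put $\gamma_i:=\sqrt{a_{i+1}/a_i}$ for $i<m$ and $\gamma_m:=1$.
By the prime number theorem, for all large $X$ we can choose $2m$ distinct primes
$$
p_i\sim X
\qquad\mbox{and}\qquad
r_i\sim\gamma_iX^{\lambda_i-1},
\qquad 1\leq i\leq m.
$$
All asymptotic statements in this proof refer to $X\to\infty$ with the other data fixed.
Put $Y:=X^\kappa$.

Let $\T$ be the following tree with root $s_1$.
For $1\leq i\leq m$, the node $s_i$ has $p_i$ children, namely $s_{i+1}$, a node $u_i$, and $p_i-2$ leaves.
The node $u_i$ has $r_i$ children, all of them leaves, and one of these is called $b_i$.
The node $b_{m+1}:=s_{m+1}$ is a leaf.
Let $D$ take the value $2$ on $b_1,\ldots,b_m$, the value $W$ on $b_{m+1}$, and $0$ elsewhere.
The radices are distinct primes, so $\T$ is coprime.
The marked entries of the type are $p_1\cdots p_ir_i$ for $1\leq i\leq m$, together with $p_1\cdots p_m$, and these are distinct.
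Hence Proposition~\ref{prop: limit} applies, with $\nu=O(X^{\Lambda+m})=o(Y)$.

We next estimate
$$
\Phi_k:=\sum_{y\in S(L(\T)),\ |y|=k}y^D.
$$
Clearly $\Phi_0=0$.
For $1\leq k\leq m$, the point $\sum_{v\in U_k}g_v$ contributes
$$
w_k:=(p_k\cdots p_m)^{-W}\prod_{i=k}^m(p_k\cdots p_ir_i)^{-2},
$$
which has exact order $X^{-c(k)}$.
For $k<m$,
\begin{equation}
\label{eqn: ratio}
\frac{w_{k+1}}{w_k}=(p_kr_k)^2\,p_k^{2(m-k)+W}\sim\frac{a_{k+1}}{a_k}\,Y.
\end{equation}
We claim that $\Phi_k\sim w_k$.
By Proposition~\ref{prop: trees}, every $y$ in the sum is a sum of the vectors $g_v$ over a multiset of $k$ nodes.
Each node is either an unmarked leaf, which does not affect $y^D$, or one of the $3m+1$ nodes $s_i$, $u_i$, $b_i$.
We view the latter as points of $\Gamma$, placing $u_i$ on the edge from $s_i$ to $b_i$ at distance $1$ from $s_i$.
If such a node $v$ lies at distance $\delta$ above $b_i$ in $\Gamma$, then the $b_i$-coordinate of $g_v$ has order $X^{-\delta}$.
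If $v$ is not on the path from $b_i$ to the root, then this coordinate is $0$.
Thus
$$
y^D=O\big(X^{-\cost(U)}\big),
$$
where $U$ is the set of points of $\Gamma$ that occur in the multiset, and $y^D=0$ when the cost is infinite.

There are $O(1)$ multisets without unmarked leaves.
By Lemma~\ref{lem: cost}, each of them other than $U_k$ contributes $o(w_k)$.
For $1\leq j<k$, there are $O(\nu^j)$ multisets with exactly $j$ unmarked leaves.
By the same lemma, each contributes $O(X^{-c(k-j)})=O(Y^{-j}w_k)$.
Their total is $o(w_k)$, since $\nu=o(Y)$.
Multisets of $k$ unmarked leaves contribute $0$.
This proves the claim.

By (\ref{eqn: ratio}), and again because $\nu=o(Y)$, the coefficient of $z^k$ in the limit of Proposition~\ref{prop: limit}(2) is
$$
H_k:=\sum_{j=0}^{k-1}(-1)^j\binom{\nu-1}{j}\Phi_{k-j}\sim w_k\sim\frac{w_1}{a_1Y}\,Y^ka_k.
$$
Fix $X$ so large that the ratio of $H_k$ to the last expression is within $\varepsilon/2$ of $1$ for all $1\leq k\leq m$.
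For this $X$, choose a sufficiently large $M$ as in Proposition~\ref{prop: limit}(1).
Then $\Delta_M$ has the required properties, with $C:=A_Mw_1/(a_1Y)$.
\end{proof}

\begin{corollary}
\label{cor: dense}
Let $m\geq3$.
Let $\mathcal{W}_m$ be the class of simplices of Gorenstein weighted projective spaces that have dimension at least $m$ and admit a regular unimodular triangulation.
\begin{enumerate}
\item The vectors $\big(h_{k-1}^\ast h_{k+1}^\ast/(h_k^\ast)^2\big)_{k=2}^{m-1}$ arising from $\mathcal{W}_m$ are dense in $\R_{>0}^{m-2}$.
\item Let $F\in\R[x_1,\ldots,x_m]$ be homogeneous both for the usual grading and for the grading $\deg x_k=k$.
If $F(h_1^\ast,\ldots,h_m^\ast)\geq0$ throughout $\mathcal{W}_m$, then $F\geq0$ on all of $\R_{>0}^m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every vector in $\R_{>0}^{m-2}$ equals $(a_{k-1}a_{k+1}/a_k^2)_{k=2}^{m-1}$ for some positive sequence $a$.
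These ratios, and the sign of $F(a)$, are unchanged when $a_k$ is replaced by $CY^ka_k$.
Both claims now follow from Theorem~\ref{thm: main} by continuity.
Note that $\varepsilon<1$ forces $h_m^\ast>0$, so the dimension is at least $m$.
\end{proof}

\begin{remark}[The constant term]
\label{rmk: constant term}
Theorem~\ref{thm: main} cannot be extended to $k=0$.
The $h^\ast$-vector of an IDP polytope is the Hilbert function of a standard graded algebra, so
$
h_0^\ast h_2^\ast\leq\binom{h_1^\ast+1}{2}\leq(h_1^\ast)^2.
$
Thus $k=1$ is the only index at which log-concavity is guaranteed.
\end{remark}

\subsection{Flag triangulations}
\label{subsec: flag}
Nodes of radix larger than $2$ prevent the triangulations above from being flag.
If we allow arbitrary reflexive simplices, then coprimality is no longer needed and we can use radix $2$ throughout.

\begin{theorem}
\label{thm: flag}
Let $m\geq3$, let $V\subseteq\{2,\ldots,m-1\}$, and let $R>1$.
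There is a reflexive simplex $\Delta$ with a flag regular unimodular triangulation such that, for $2\leq k\leq m-1$, both of the ratios
$$
\frac{h_{k-1}^\ast h_{k+1}^\ast}{(h_k^\ast)^2}
\qquad\mbox{and}\qquad
\frac{i(\Delta;k-1)\,i(\Delta;k+1)}{i(\Delta;k)^2}
$$
are larger than $R$ when $k\in V$ and smaller than $1/R$ when $k\notin V$.
\end{theorem}

\begin{proof}
In Subsection~\ref{subsec: cost}, take $B:=2m$, $\lambda_k:=\Lambda+2\,|V\cap\{1,\ldots,k\}|$, and $\Theta:=c(1)+1$.
By (\ref{eqn: differences}), for $2\leq k\leq m-1$ we have
\begin{equation}
\label{eqn: second differences}
2c(k)-c(k-1)-c(k+1)=2(\lambda_k-\lambda_{k-1})-2=
\begin{cases}
2&\mbox{if }k\in V,\\
-2&\mbox{if }k\notin V.
\end{cases}
\end{equation}
Let $t$ be a large integer and put $X:=2^t$.
Replace each edge of $\Gamma$, of length $\delta$ say, by a path of $\delta t$ edges.
Then give every node with exactly one child a second child, which is a leaf.
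In the resulting tree $\T$ all radices are $2$.
Define $D$ as in the proof of Theorem~\ref{thm: main}, and let $\Delta:=\Delta(L(\T)^D)$.
By Proposition~\ref{prop: trees} and Lemma~\ref{lem: split}, this is a reflexive simplex with a flag regular unimodular triangulation.
It has $\nu=O(t)$ vertices, and $\T$ has $O(t)$ nodes.

The nodes of $\T$ other than the unmarked leaves are points of $\Gamma$.
If $v$ lies at distance $\delta$ above $b_i$ in $\Gamma$, then the $b_i$-coordinate of $g_v$ is exactly $X^{-\delta}$.
Let $1\leq k\leq m$, let $y$ be a sum of $k$ node vectors, and let $U$ be the set of points of $\Gamma$ that occur in this sum.
Since $g=g_{s_0}$, the $b_i$-coordinate of $y+g$ is at most $(k+1)X^{-d_i(U)}$.
Lemma~\ref{lem: cost} then gives $(y+g)^D=O(X^{-c(k)})$.
There are $O(t^k)$ such points $y$, and the one given by $U_k$ has $y^D=X^{-c(k)}$.
By Lemma~\ref{lem: weights},
\begin{equation}
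\label{eqn: sandwich}
AX^{-c(k)}\leq i(\Delta;k)\leq O(t^k)\,AX^{-c(k)}.
\end{equation}

Since $c$ is strictly decreasing and integer valued, (\ref{eqn: sandwich}) gives $i(\Delta;k-j)/i(\Delta;k)=O(t^m/X)$ for $1\leq j<k$.
The same bound holds for $j=k$.
Indeed, $i(\Delta;0)=1$, while $i(\Delta;k)\geq E(ke_{b_1})\geq n_{b_1}\geq X$.
Therefore, as $t\to\infty$,
$$
h_k^\ast=\sum_{j=0}^k(-1)^j\binom{\nu}{j}\,i(\Delta;k-j)\sim i(\Delta;k).
$$
By (\ref{eqn: second differences}) and (\ref{eqn: sandwich}), both ratios in the statement equal $X^{2+o(1)}$ for $k\in V$ and $X^{-2+o(1)}$ for $k\notin V$.
Any sufficiently large $t$ now works.
\end{proof}

\begin{remark}[Koszul rings]
\label{rmk: koszul}
A flag regular unimodular triangulation yields a quadratic Gr\"obner basis of the toric ideal (see \cite{HPPS21}).
The Ehrhart rings in Theorem~\ref{thm: flag} are thus normal, simplicial, Gorenstein and Koszul.
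These four properties together imply log-concavity neither of the $h$-vector nor of the Hilbert function.
\end{remark}

\section{A Concluding Remark}
\label{sec: concluding}
The simplices of Theorems~\ref{thm: main} and~\ref{thm: flag} are reflexive and IDP, so their $h^\ast$-polynomials are unimodal by \cite{APP25,APPS22}.
In Theorem~\ref{thm: main}, the factor $Y^k$ is what reconciles this with an arbitrary sequence $a_k$.
The question of \cite{LZ26}, whether every IDP simplex has a unimodal $h^\ast$-polynomial, remains open.

Our argument also relies on placing tails on several different branches of the tree.
In Proposition~\ref{prop: limit}(1), the least common multiple of the final type is divisible by the entries of every tail, while no single entry of the type is divisible by entries from two different tails.
So the weighted projective spaces of Theorem~\ref{thm: main} have no weight equal to $1$.
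The unbranched trees of Example~\ref{ex: mixed radix}, by contrast, always give simplices $\Delta_{(1,q)}$.
We do not know an IDP simplex $\Delta_{(1,q)}$ whose $h^\ast$-polynomial is not log-concave.
If there is none, then Theorem~\ref{thm: main} shows that a proof must make use of the unit weight, even in the reflexive case.

\end{document}
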